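\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\ol}{\overline}
\newcommand{\Mult}{\operatorname{Mult}}
\newcommand{\HAN}{\operatorname{HAN}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mcc}{M\textsuperscript{c}Carthy}

\title[Multipliers of weak products]{An elementary approach to multipliers of weak product spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Clou\^atre and Hartz described the multipliers of the weak product $\cH \odot \cH$ of a
  complete Nevanlinna--Pick space $\cH$. We give a short, self-contained proof of their theorem
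  in its sharp form: $\cH \odot \cH$ and $\cH$ have the same contractive multipliers.
  The proof consists of a maximization argument, used twice, and one separation of convex sets,
  all in finite dimensions. It needs no dilation theory, commutant lifting or Fock space.
  One of its steps is a new proof of Hartz's column-row theorem.
\end{abstract}

\maketitle

\section{Introduction}

The weak product of a reproducing kernel Hilbert space $\cH$ on a set $X$ is the Banach space
$\cH \odot \cH$ of those functions $h$ on $X$ for which
\begin{equation*}
  \|h\|_{\cH \odot \cH} = \inf \Big\{ \sum_{n=1}^\infty \|f_n\| \, \|g_n\| :
  h = \sum_{n=1}^\infty f_n g_n, \ f_n, g_n \in \cH \Big\}
\end{equation*}
is finite. The construction goes back to Coifman, Rochberg and Weiss \cite{CRW76}, and it turns the
Hardy space $H^2$ into $H^1$. A function $\theta$ on $X$ is a \emph{contractive multiplier} of $\cH$,
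or of $\cH \odot \cH$, if multiplication by $\theta$ maps that space contractively into itself.
Multipliers of $\cH$ clearly act on $\cH \odot \cH$, and the problem is whether anything else does.
Richter and Wick \cite{RW16} showed that nothing else does when $\cH$ is a first order Besov space on the ball.

We consider \emph{normalized complete Nevanlinna--Pick spaces}. These are the spaces with a kernel
\begin{equation}
  \label{eqn:kernel}
  K(z,w) = \frac{1}{1 - \langle b(z), b(w) \rangle},
\end{equation}
where $b$ is a Hilbert space valued function with $\|b(z)\| < 1$ for all $z \in X$ and $b(z_0) = 0$ for some
$z_0 \in X$. The Hardy, Dirichlet and Drury--Arveson spaces are of this type; see \cite{AM02}.

For such spaces, Clou\^atre and Hartz \cite{CH21} used duality with Hankel operators to put norms on matrices over
$\cH \odot \cH$; the formula is recalled in Subsection \ref{ss:os}. A multiplier is
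\emph{completely contractive} if, acting entrywise, it increases none of these norms.
As in \cite{CH21}, we write $M_1^C(\cH)$ for the set of sequences $(\varphi_n)$ of multipliers of $\cH$
such that $\sum_n \|\varphi_n f\|^2 \le \|f\|^2$ for all $f \in \cH$.
The purpose of this note is to give an elementary proof of the following theorem.

\begin{thm}
  \label{thm:main}
  For a normalized complete Nevanlinna--Pick space $\cH$ on $X$ and a function $\theta: X \to \bC$,
  each of the conditions below implies the others.
  \begin{enumerate}[label=\normalfont{(\roman*)}]
    \item $\theta$ is a contractive multiplier of $\cH \odot \cH$.
    \item $\theta$ is a completely contractive multiplier of $\cH \odot \cH$.
    \item $\theta = \sum_{n=1}^\infty \varphi_n \psi_n$ for some $(\varphi_n), (\psi_n) \in M_1^C(\cH)$.
    \item $\theta$ is a contractive multiplier of $\cH$.
  \end{enumerate}
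\end{thm}

The equivalence of (i), (ii) and (iii) is the main theorem of Clou\^atre and Hartz \cite[Theorem 1.2]{CH21}.
They pass from (i) to (ii) by a factorization theorem of Jury and Martin \cite{JM19}, which rests on the
Beurling theorem for the full Fock space. They pass from (ii) to (iii) by the Haagerup--Paulsen--Wittstock
dilation theorem and two applications of the commutant lifting theorem of \cite{BTV01}.
Condition (iv) was added by Hartz \cite{Hartz23}, who proved the \emph{column-row property}: a contractive
column of multipliers of $\cH$ is also contractive as a row. His proof is an induction modeled on the Schur
algorithm, and it uses automorphisms of balls, Leech's theorem and the Jury--Martin theorem.
We know of no other route to Theorem \ref{thm:main} in the literature; see \cite{Hartz22} for a survey.

None of these results is assumed here. We go directly from (i) to (iv), after which the remaining implications
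take a few lines. This direct step is the case $u = \theta f$ of the next statement.

\begin{thm}
  \label{thm:norm}
  Let $\cH$ be a normalized complete Nevanlinna--Pick space on $X$. Suppose that $u: X \to \bC$ satisfies
  $u g \in \cH \odot \cH$ and $\|u g\|_{\cH \odot \cH} \le \|g\|$ for all $g \in \cH$. Then $u \in \cH$ and $\|u\| \le 1$.
\end{thm}

The conclusion can be tested on finite subsets of $X$, so the work takes place in finite dimensions.
The main device is the following. Among all ways of representing a given object by a tuple of functions, subject to
norm constraints, we pick one for which the values of the tuple have the largest sum of squares. After a rotation, all
entries but the first vanish at $z_0$. Dividing out that zero would enlarge their values, so these entries are
identically zero. One use of this device gives the Jury--Martin factorization on a finite set (Lemma \ref{lem:factor}).
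A second use gives the column-row property (Lemma \ref{lem:row}). A separating hyperplane then yields
Theorem \ref{thm:norm}.

Several ingredients have precedents. Restriction to finite sets and division by $b$ also occur in \cite{Hartz23},
and alternating rotations with shifts is familiar from the generalized Schur algorithm \cite{KS95}.
The extremal problem was suggested by the work of Aleman, Hartz, \mcc\ and Richter \cite{AHMR23}, who
characterize the scalar factor of Jury and Martin by maximality of its value at $z_0$.
Transferring a multiplier from one factor of a product to the other appears in \cite{JM19}.
The separation step is the usual argument behind domination theorems of Pietsch type; see \cite{Pisier12}.
What we believe to be new are the proofs of the two lemmas and the passage through Theorem \ref{thm:norm}.

\section{Preliminaries}

From now on, $\cH$ has the kernel \eqref{eqn:kernel}. As in \cite{CH21}, we take $\cH$ to be separable.
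We put $k_w = K(\cdot,w)$. In particular, $1 = k_{z_0}$ is a unit vector in $\cH$.

\subsection{Kernels and multipliers}

Elements of $\cH^N$ are columns, with $\|f\|^2 = \sum_n \|f_n\|^2$. An $N \times M$ matrix $\Phi$ of functions is a
contractive multiplier if $T_\Phi f = \Phi f$ defines a contraction $T_\Phi: \cH^M \to \cH^N$.
We use three textbook facts about reproducing kernels; see \cite{PR16}.
\begin{enumerate}[label=(K\arabic*)]
  \item A function $u$ lies in the closed unit ball of $\cH$ if and only if the kernel
    $K(z,w) - u(z) \ol{u(w)}$ is positive semidefinite.
  \item For $Y \subset X$, let $\cH|_Y$ be the space with kernel $K|_{Y \times Y}$. Restriction maps the closed unit
    ball of $\cH$ onto that of $\cH|_Y$.
  \item $\Phi$ is a contractive multiplier if and only if $K(z,w)(I - \Phi(z) \Phi(w)^*)$ is positive semidefinite.
    In that case $\|\Phi(w)\| \le 1$ and $T_\Phi^*(k_w \xi) = k_w \Phi(w)^* \xi$ for all $w \in X$ and $\xi \in \bC^N$.
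\end{enumerate}

\subsection{Spaces on finite sets}
\label{ss:finite}

Suppose that $X$ has $m < \infty$ points. We may then regard $b$ as a row $[b_1 \ \cdots \ b_d]$ of finitely many
functions. Set
\begin{equation*}
  r = \max_{z \in X} \|b(z)\| < 1
  \qquad \text{and} \qquad
  J(f) = \sum_{n=1}^N \sum_{z \in X} |f_n(z)|^2 \quad (f \in \cH^N).
\end{equation*}
Multiplying $f$ by a constant unitary matrix changes neither $\|f\|$ nor $J(f)$.

\begin{lem}
  \label{lem:finite}
  Let $X$ have $m < \infty$ points.
  \begin{enumerate}[label=\normalfont{(\alph*)}]
    \item $\cH$ is an algebra, and $1/F \in \cH$ whenever $F \in \cH$ has no zeros.
    \item If $f \in \cH$ and $f(z_0) = 0$, then $f = b h$ for some $h \in \cH^d$ with $\|h\| \le \|f\|$.
      Moreover, the row $b$ is a contractive multiplier.
    \item If $f \in \cH^N$, then there is a constant unitary matrix $U$ such that $(Uf)_n(z_0) = 0$ for $n \ge 2$ and
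      $(Uf)_n = 0$ for $n > m$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Since $K(z,w)(1 - b(z) b(w)^*) = 1$, the row $b$ is a contractive multiplier by (K3).

  (a) It follows that $p \circ b \in \cH$ for every polynomial $p$. As $b(X)$ is finite, $\cH$ therefore contains every
  function that factors through $b$. It contains no others, because it is spanned by the $k_w$.

  (b) By (K3), we have $T_b T_b^* k_w = b \, b(w)^* k_w = k_w - 1 = k_w - k_w(z_0)$. By linearity,
  $T_b T_b^* f = f - f(z_0)$ for all $f \in \cH$. Take $h = T_b^* f$.

  (c) List the points of $X$ with $z_0$ first, and choose $U$ to make the $N \times m$ matrix $[f_n(z)]$ upper triangular
  (QR decomposition).
\end{proof}

\subsection{Matrix norms on the weak product}
\label{ss:os}

This subsection serves only to define condition (ii), and $X$ is again arbitrary.
A bounded operator $A$ from $\cH$ to the conjugate space $\ol{\cH}$ is a \emph{Hankel operator} if there is a bounded
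linear functional $[\,\cdot\,,A]$ on $\cH \odot \cH$ such that
\begin{equation*}
  [f g, A] = \langle A f, \ol{g} \rangle_{\ol{\cH}} \quad (f,g \in \cH).
\end{equation*}
Under this pairing, $\cH \odot \cH$ is isometrically the dual of the space $\HAN_0(\cH)$ of compact Hankel operators
\cite[Theorems 2.1 and 2.5]{AHMR21}. The matrix norms of \cite{CH21} are those of the dual operator space, that is,
\begin{equation}
  \label{eqn:os}
  \| (h_{ij}) \|_{M_n(\cH \odot \cH)} = \sup \Big\| \big( [h_{ij}, A_{kl}] \big)_{(i,k),(j,l)} \Big\|.
\end{equation}
Here $(A_{kl})$ ranges over the $p \times p$ matrices with entries in $\HAN_0(\cH)$ that are contractions
from $\cH^p$ to $\ol{\cH}^p$, for all $p \ge 1$. For $n = 1$, this is the norm of $\cH \odot \cH$.

\section{Proof of the main result}

\subsection{Tuples have a common scalar factor}

The first lemma is the theorem of Jury and Martin \cite[Theorem 1.1]{JM19} for finite sets, without the
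assertion that $F$ is cyclic.

\begin{lem}
  \label{lem:factor}
  Let $X$ be finite and let $f \in \cH^N$. Then $f = \Psi F$, where $\Psi$ is a contractive $N \times 1$ multiplier
  and $F \in \cH$ satisfies $\|F\| \le \|f\|$.
\end{lem}

\begin{proof}
  Call $(\Phi,g)$ an admissible pair of length $M$ if $\Phi$ is a contractive $N \times M$ multiplier, $g \in \cH^M$, and
  \begin{equation*}
    f = \Phi g, \qquad \|g\| \le \|f\|.
  \end{equation*}
  For example, $(I_N,f)$ is admissible. Admissibility and the value $J(g)$ are preserved when we replace
  $(\Phi,g)$ with $(\Phi U^*, U g)$ for a constant unitary $U$. They are also preserved when we delete a zero entry of $g$
  along with the matching column of $\Phi$, or append a zero entry and a zero column.
  By Lemma \ref{lem:finite}~(c), every value of $J(g)$ is thus taken by an admissible pair of length $m = |X|$.
  These pairs form a closed and bounded subset of a finite dimensional space. Hence one of them, say $(\Phi,g)$,
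  maximizes $J(g)$ among admissible pairs of all lengths. After another rotation, $g_n(z_0) = 0$ for $n \ge 2$.

  For $n \ge 2$, Lemma \ref{lem:finite}~(b) gives $g_n = b h_n$ with $h_n \in \cH^d$ and $\|h_n\| \le \|g_n\|$.
  The block diagonal multiplier $1 \oplus b \oplus \cdots \oplus b$ is contractive, so
  \begin{equation*}
    \Phi \, (1 \oplus b \oplus \cdots \oplus b) \quad \text{and} \quad (g_1,h_2,\ldots,h_m) \in \cH^{1 + (m-1)d}
  \end{equation*}
  form an admissible pair. By maximality and the Cauchy--Schwarz inequality,
  \begin{equation*}
    \sum_{n \ge 2} J(h_n) \le \sum_{n \ge 2} J(g_n) \le r^2 \sum_{n \ge 2} J(h_n).
  \end{equation*}
  Since $r < 1$, we get $g_n = 0$ for $n \ge 2$. Take $F = g_1$ and let $\Psi$ be the first column of $\Phi$.
\end{proof}

\subsection{Contractive columns are contractive rows}

The same argument collapses a sum of products to a single product. This proves Hartz's theorem
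\cite[Theorem 1.2]{Hartz23} for finite sets.

\begin{lem}
  \label{lem:row}
  Let $X$ be finite. The transpose of a contractive $N \times 1$ multiplier is a contractive $1 \times N$ multiplier.
\end{lem}

\begin{proof}
  Fix a function $h$ that has a representation
  \begin{equation}
    \label{eqn:rep}
    h = \Phi^T f = \sum_{n=1}^N \varphi_n f_n,
  \end{equation}
  where $\Phi = (\varphi_n)$ is a contractive $N \times 1$ multiplier and $f \in \cH^N$ satisfies $\|f\| \le 1$.
  We must show that $\|h\| \le 1$. The pairs $(\Phi,f)$ that represent $h$ in this way form a compact set, so we may
  choose one that maximizes $J(f)$. If $U$ is a constant unitary and $\ol{U}$ is its entrywise conjugate, then
  $(\ol{U} \Phi, U f)$ is another maximizer. Hence we may assume that $f_n(z_0) = 0$ for $n \ge 2$.

  Let $n \ge 2$. Lemma \ref{lem:finite}~(b), followed by Lemma \ref{lem:factor}, gives $f_n = b \Psi_n F_n$, where
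  $\Psi_n$ is a contractive $d \times 1$ multiplier, $F_n \in \cH$ and $\|F_n\| \le \|f_n\|$.
  The scalar function $\psi_n = b \Psi_n$ is a contractive multiplier, and $|\psi_n| \le r$ on $X$ by (K3).
  Now move $\psi_n$ to the other factor:
  \begin{equation*}
    h = \varphi_1 f_1 + \sum_{n \ge 2} (\psi_n \varphi_n) F_n.
  \end{equation*}
  The column $(\varphi_1, \psi_2 \varphi_2, \ldots, \psi_N \varphi_N)$ is contractive, because
  $\|\psi_n \varphi_n g\| \le \|\varphi_n g\|$ for all $g \in \cH$. So this is again a representation of the form
  \eqref{eqn:rep}. By maximality and the identity $f_n = \psi_n F_n$,
  \begin{equation*}
    \sum_{n \ge 2} J(F_n) \le \sum_{n \ge 2} J(f_n) \le r^2 \sum_{n \ge 2} J(F_n).
  \end{equation*}
  Thus $f_n = 0$ for $n \ge 2$, and $\|h\| = \|\varphi_1 f_1\| \le 1$.
\end{proof}

\begin{rem}
  By (K3), contractivity of a column or of a row can be tested on the finite subsets of $X$ that contain $z_0$.
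  Lemma \ref{lem:row} therefore holds for every $X$, and by truncation also for infinite columns.
  This is the full column-row theorem, although we only need the finite case.
\end{rem}

\subsection{The weak product detects the Hilbert space norm}

To bound a weak product norm from below, we need a functional on $\cH \odot \cH$. It will have the form
$h \mapsto \langle h/F, u \rangle$, with the denominator $F$ supplied by the two lemmas.

\begin{prop}
  \label{prop:norm}
  Let $X$ be finite and let $u \in \cH$. Then
  \begin{equation*}
    \|u\| = \sup \{ \|u F\|_{\cH \odot \cH} : F \in \cH, \ \|F\| \le 1 \}.
  \end{equation*}
\end{prop}

\begin{proof}
  The supremum is clearly at most $\|u\|$. For the converse, we may assume that $\|u\| = 1$.
  Every $\varphi \in \cH$ is a multiplier by Lemma \ref{lem:finite}~(a), so we can define a self-adjoint operator on $\cH$ by
  \begin{equation*}
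    D_\varphi = T_\varphi^* T_\varphi - \|T_\varphi^* u\|^2 I.
  \end{equation*}
  The finite sums of such operators form a convex cone $\mathcal{C}$. By Lemma \ref{lem:row} and scaling,
  \begin{equation*}
    \sum_n \|T_{\varphi_n}^* u\|^2 \le \Big\| \sum_n T_{\varphi_n} T_{\varphi_n}^* \Big\|
    \le \Big\| \sum_n T_{\varphi_n}^* T_{\varphi_n} \Big\|,
  \end{equation*}
  so the largest eigenvalue of $\sum_n D_{\varphi_n}$ is non-negative. Hence $\mathcal{C}$ is disjoint from the open
  convex cone of negative definite operators. Separating the two cones in the real vector space of self-adjoint
  operators, we find $\rho = \rho^* \neq 0$ such that $D \mapsto \tr(\rho D)$ is non-negative on $\mathcal{C}$
  and non-positive on negative definite operators. The second property means that $\rho \ge 0$. After rescaling,
  $\rho = \sum_{n=1}^N \langle \,\cdot\, , f_n \rangle f_n$ with $\sum_n \|f_n\|^2 = 1$, and the first property gives
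  \begin{equation*}
    \|T_\varphi^* u\|^2 \le \sum_{n=1}^N \|\varphi f_n\|^2 \quad (\varphi \in \cH).
  \end{equation*}

  Let $\varepsilon > 0$. By Lemma \ref{lem:factor}, the column $(f_1,\ldots,f_N,\varepsilon)$ equals $\Psi F$,
  where $\Psi$ is a contractive multiplier and $\|F\|^2 \le 1 + \varepsilon^2$. The last entry shows that $F$ has no zeros.
  Furthermore,
  \begin{equation*}
    \|T_\varphi^* u\| \le \|\Psi \varphi F\| \le \|\varphi F\| \quad (\varphi \in \cH).
  \end{equation*}
  By Lemma \ref{lem:finite}~(a), $\cH \odot \cH = \cH$ as sets, and $L(h) = \langle h/F, u \rangle$ defines a linear
  functional on this finite dimensional space. Taking $\varphi = g/F$, we obtain
  \begin{equation*}
    |L(f g)| = |\langle f, T_{g/F}^* u \rangle| \le \|f\| \, \|g\| \quad (f,g \in \cH).
  \end{equation*}
  Consequently, $|L(h)| \le \|h\|_{\cH \odot \cH}$ for all $h$, and so $\|u F\|_{\cH \odot \cH} \ge L(u F) = 1$.
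  The supremum is thus at least $(1 + \varepsilon^2)^{-1/2}$. Let $\varepsilon \to 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:norm}]
  Let $Y \subset X$ be a finite set containing $z_0$. Then $\cH|_Y$ is a normalized complete Nevanlinna--Pick space.
  By (K2), restriction is a contraction from $\cH \odot \cH$ into $\cH|_Y \odot \cH|_Y$, which equals $\cH|_Y$ as a set.
  Since $u = u \cdot 1 \in \cH \odot \cH$, we have $u|_Y \in \cH|_Y$. Also by (K2), each $F$ in the closed unit ball of $\cH|_Y$
  extends to some $g$ in the closed unit ball of $\cH$, whence
  \begin{equation*}
    \| u|_Y \, F \|_{\cH|_Y \odot \cH|_Y} \le \|u g\|_{\cH \odot \cH} \le 1.
  \end{equation*}
  By Proposition \ref{prop:norm}, $u|_Y$ has norm at most $1$ in $\cH|_Y$. By (K1), the kernel $K(z,w) - u(z) \ol{u(w)}$
  is positive semidefinite on $Y$. As $Y$ was arbitrary, it is positive semidefinite on $X$, and (K1) gives the result.
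\end{proof}

\subsection{The four conditions are equivalent}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  (i) $\Rightarrow$ (iv) Let $f \in \cH$ with $\|f\| \le 1$. Then
  $\|\theta f g\|_{\cH \odot \cH} \le \|f g\|_{\cH \odot \cH} \le \|g\|$ for all $g \in \cH$.
  By Theorem \ref{thm:norm}, $\theta f \in \cH$ and $\|\theta f\| \le 1$.

  (iv) $\Rightarrow$ (iii) Use the sequences $(\theta,0,0,\ldots)$ and $(1,0,0,\ldots)$.

  (iii) $\Rightarrow$ (i) This is the argument of \cite[Theorem 3.1]{AHMR21}. Let $h = \sum_k f_k g_k$ with
  $\sum_k \|f_k\| \, \|g_k\| < \infty$. The Cauchy--Schwarz inequality gives
  \begin{equation*}
    \sum_{k,n} \|\varphi_n f_k\| \, \|\psi_n g_k\| \le \sum_k \|f_k\| \, \|g_k\|.
  \end{equation*}
  In particular, $\sum_{k,n} (\varphi_n f_k)(\psi_n g_k)$ converges absolutely at each point, and its sum is $\theta h$.
  Hence $\|\theta h\|_{\cH \odot \cH} \le \|h\|_{\cH \odot \cH}$.

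  (i) $\Rightarrow$ (ii) We already know that (iv) holds, so $T_\theta$ is a contraction on $\cH$.
  If $A \in \HAN_0(\cH)$, then $\langle A T_\theta f, \ol{g} \rangle_{\ol{\cH}} = [\theta f g, A]$ for all $f,g \in \cH$.
  Thus $A T_\theta \in \HAN_0(\cH)$ and $[h, A T_\theta] = [\theta h, A]$ for all $h \in \cH \odot \cH$.
  If $(A_{kl})$ is a contraction, then so is
  $(A_{kl} T_\theta) = (A_{kl}) (T_\theta \oplus \cdots \oplus T_\theta)$. Formula \eqref{eqn:os} now shows that
  $\|(\theta h_{ij})\| \le \|(h_{ij})\|$ in $M_n(\cH \odot \cH)$ for every $n$.

  (ii) $\Rightarrow$ (i) This is the case of $1 \times 1$ matrices.
\end{proof}

\end{document}
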